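\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathtools,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{prop}{Proposition}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}

\title{Minimal capillary hypersurfaces with small angle and bounded index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, in every dimension, weakly stable minimal capillary hypersurfaces with small angle in a strictly mean convex container are almost round discs. If the mean curvature of the container is a Morse function, there is exactly one for each of its local maxima. More generally, as the angle tends to zero, those of bounded index split into finitely many round discs located at critical points of the mean curvature.
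\end{abstract}
\maketitle

\section{Introduction}
Let $n\geq 2$ and let $S\subset\R^{n+1}$ be a smooth, closed, connected hypersurface that encloses the bounded open set $M$. We write $N$ for the normal of $S$ that points into $M$, $h=-DN$ for the second fundamental form, and $H=\tr h$. We assume throughout that $H>0$.

Let $\Sigma\subset\bar M$ be a nonempty, smooth, compact, embedded hypersurface with $\Sigma\cap S=\partial\Sigma$ that is the relative boundary of a region $E\subset M$. It need not be connected. Let $\nu$ be its normal pointing out of $E$, $A=D\nu$ its second fundamental form, and $W=S\cap\bar E$ its wetting surface. The outward conormals of $\Sigma$ and $W$ along $\partial\Sigma=\partial W$ are denoted by $\mu$ and $\bar\mu$. We say that $\Sigma$ is a minimal capillary hypersurface with angle $\theta\in(0,\pi)$ if
\begin{align*}
\begin{dcases}
\quad \tr A=0\qquad&\text{in $\Sigma$ and}\\
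\quad \nu\cdot N=\cos\theta\qquad&\text{on $\partial\Sigma$.}
\end{dcases}
\end{align*}
These are the critical points of the free energy $|\Sigma|-\cos\theta\,|W|$. The second variation of the free energy in the direction of the normal speed $\phi$ is
\begin{align}\label{Q}
Q(\phi)=\int_\Sigma(|\nabla\phi|^2-|A|^2\,\phi^2)-\int_{\partial\Sigma}q\,\phi^2\qquad\text{where}\qquad q=\frac{h(\bar\mu,\bar\mu)+\cos\theta\,A(\mu,\mu)}{\sin\theta};
\end{align}
see \cite{RosSouam,GuoXia}. Let $\ind(\Sigma)$ be the index of $Q$ on $H^1(\Sigma)$. We say that $\Sigma$ is weakly stable if $Q(\phi)\geq0$ whenever $\int_{\partial\Sigma}\phi=0$. This is the second order condition for $\Sigma$ to have least area given $|W|$, and it implies that $\ind(\Sigma)\leq1$. Passing from $E$ to its complement turns $\theta$ into $\pi-\theta$ and leaves $Q$ unchanged. All that we say about angles close to $0$ therefore applies to angles close to $\pi$.

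If $S$ is a round sphere, J.~Guo and C.~Xia \cite{GuoXia} have shown that weakly stable minimal capillary hypersurfaces are flat discs. For $n=2$, M.~Eichmair and T.~Koerber \cite[Theorem 6]{EKtangential} have characterized those with small angle for every $S$ whose mean curvature has no degenerate maxima. They establish curvature estimates and use them to pass to a blowup limit. Up to scaling, this limit is a possibly unbounded domain $\Omega\subset\R^n$ that carries a positive solution of the problem
\begin{align}\label{Serrin}
-\Delta U=n\quad\text{in $\Omega$},\qquad U=0\quad\text{and}\quad|DU|=1\quad\text{on $\partial\Omega$}
\end{align}
of J.~Serrin \cite{Serrin}. In subsequent work, they have determined the possible smooth limits in all dimensions.

\begin{thm}[{\cite[Theorem 2]{EKSerrin}}]\label{EK}
For every $n\geq2$, the only smooth weakly stable solutions $\Omega$ of \eqref{Serrin} are the unit balls.
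\end{thm}

Theorem \ref{EK} suggests that the geometric classification also holds in all dimensions, but does not imply it. The difficulty is to produce the limit. Curvature estimates for stable solutions rest on Bernstein theorems. For minimal hypersurfaces and for the one-phase Bernoulli problem, which governs the small angle limit, these have recently been established up to $n=6$; see \cite{HongLiWang,LongZhou} and the references therein. Both are false for $n\geq7$; see \cite{HardtSimon,DeSilvaJerisonShahgholian}. Moreover, there is no a priori bound on the area of $\Sigma$, and $\Sigma$ is not known to be a graph, or even to be close to $S$.

In this paper, we prove the classification in all dimensions. We use the condition that
\begin{align}\label{ND}
\text{every critical point of $H$ at which $\nabla^2H\leq0$ is nondegenerate.}
\end{align}
It holds if $H$ is a Morse function, and it implies that $H$ has only finitely many local maxima.

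\begin{thm}\label{main}
Let $n\geq2$. Assume \eqref{ND} and let $p_1,\dots,p_l$ be the local maxima of $H$. There are $\theta_0>0$ and smooth families $\{\Sigma_\theta(p_i):0<\theta<\theta_0\}$ of minimal capillary hypersurfaces with angle $\theta$ such that, as $\theta\to0$, $\theta^{-1}(\Sigma_\theta(p_i)-p_i)$ converges smoothly to the ball of radius $n/H(p_i)$ about the origin of $T_{p_i}S$. For every minimal capillary hypersurface $\Sigma$ with angle $\theta<\theta_0$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Sigma$ is weakly stable.
\item $\ind(\Sigma)\leq1$.
\item $\Sigma$ is one of $\Sigma_\theta(p_1),\dots,\Sigma_\theta(p_l)$.
\end{enumerate}
\end{thm}

We obtain Theorem \ref{main} from a description of all minimal capillary hypersurfaces with small angle and bounded index. Here, \eqref{ND} is not needed.

\begin{thm}\label{bubbling}
Let $n\geq2$ and let $\Sigma_k$ be minimal capillary hypersurfaces with angles $\theta_k\to0$. Assume that $\ind(\Sigma_k)=O(1)$ or that $|\Sigma_k|=O(\theta_k^n)$. After passing to a subsequence, the components of $\Sigma_k$ can be grouped into clusters $\Sigma_k^1,\dots,\Sigma_k^L$, and there are points $p_k^j\in S$ with $p_k^j\to p^j$ and $\theta_k^{-1}\,|p^i_k-p^j_k|\to\infty$ for $i\neq j$, such that the following hold.
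\begin{enumerate}[\rm(i)]
\item $|\nabla H(p^j_k)|=O(\theta_k)$. In particular, $p^j$ is a critical point of $H$.
\item $\theta_k^{-1}(\Sigma_k^j-p_k^j)$ converges, in Hausdorff distance and as measures with multiplicity one, to the closure of a union of $m_j\geq1$ disjoint open balls of radius $n/H(p^j)$ in $T_{p^j}S$. The convergence is smooth if $m_j=1$.
\item $m_1+\dots+m_L\leq\ind(\Sigma_k)$.
\item If $\ind(\Sigma_k)\leq1$ for all $k$, then $L=m_1=1$ and $\nabla^2H(p^1)\leq0$.
\end{enumerate}
\end{thm}

In particular, for every $S$ with $H>0$, weakly stable minimal capillary hypersurfaces with small angle are almost round discs. The role of curvature estimates is taken by the following result, which requires no form of stability.

\begin{thm}\label{gradient theorem}
Let $n\geq2$. There are $\delta,\,C>0$ depending only on $S$ with the following property. Every minimal capillary hypersurface $\Sigma$ with angle $\theta<\delta$ and area $|\Sigma|<\delta$ is a normal graph over $W$ of height at most $C\,\theta^2$ and slope at most $C\,\theta$. Moreover,
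$$
|\Sigma|\leq C\,\theta^n\,\ind(\Sigma).
$$
\end{thm}

For $n=2$, the classification of the weakly stable surfaces in Theorem \ref{main} is due to \cite{EKtangential}. To our knowledge, Theorem \ref{main} is new for every $n\geq3$, and Theorems \ref{bubbling} and \ref{gradient theorem} are new in this generality also for $n=2$. Estimates that are uniform for small angles have been obtained for minimizers of the free energy by O.~Chodosh, N.~Edelen, and C.~Li \cite{CEL1,CEL2}. For a fixed angle, see the regularity theories of L.~De Masi, N.~Edelen, C.~Gasparetto, and C.~Li \cite{DEGL} and of G.~Wang and X.~Zhang \cite{WangZhang}. We only consider smooth hypersurfaces, but no constant depends on their curvature or topology.

\subsection*{Outline of our arguments}
We do not apply Theorem \ref{EK}. Instead, we treat $\Sigma$ itself as an approximate solution of Serrin's problem, before anything is known about its shape. Let $\e=\sin\theta$. There is a defining function of $M$ whose restriction $u$ to $\Sigma$ satisfies $c\leq-\Delta u\leq C$, as well as $u=0$ and $|\nabla u|=\e$ on $\partial\Sigma$. We insert the square root of H.~Weinberger's function $|\nabla u|^2+2\,b\,u$ from \cite{Weinberger}, with $b>0$ small, into $Q$; see Lemma \ref{test}. The idea of testing stability with Weinberger's function is taken from \cite{EKSerrin}. The square root also plays the part of the tilt function of R.~Schoen and L.~Simon \cite{SchoenSimon}, and so it controls $|A|$ where $\Sigma$ is far from being a graph.

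If the index is bounded, this leads to
$$
\int_\Sigma r^2\,\frac{|\nabla u|^2}{v}\leq C\,\int_\Sigma v
$$
where $v=u+\e^2$ and $r$ is the distance to a finite set. Our main observation is that the left side dominates $\int_\Sigma v\,\log(v/\e^2)$. This forces the mean of $u$ to be $O(\e^2)$. Both estimates are homogeneous in the area measure, so that no area bound is needed. The bound $|\Sigma|=O(\theta^n)$ then follows from the first variation formula; see Proposition \ref{area}.

In Section \ref{gradient section}, we use a barrier to show that all blowups at points of $\partial\Sigma$ of the union of $\Sigma$ with the dry part of $S$ are hyperplanes of multiplicity one. Allard's theorem and the maximum principle then give Theorem \ref{gradient theorem}. In Section \ref{asymptotics section}, the integral identities of \cite{Weinberger} yield convergence to a union of balls, in the spirit of the work of B.~Brandolini, C.~Nitsch, P.~Salani, and C.~Trombetti \cite{BNST}. Curvature bounds are obtained only afterwards, from the improvement of flatness of D.~De Silva \cite{DeSilva}. Uniqueness follows from a Lyapunov--Schmidt reduction of the type used in \cite{PacardSicbaldi,FallMinlend}.

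\section{A test function}
The letters $c$ and $C$ stand for positive constants that depend only on $S$. We use $D$ for Euclidean derivatives and $\nabla$, $\Delta$ for derivatives on $\Sigma$, except that $\nabla H$ and $\nabla^2H$ are computed on $S$. Let $B_s(x)$ be the open Euclidean ball, $\omega_n$ the volume of the unit ball of $\R^n$, $d=\dist(\,\cdot\,,S)$, and $\pr$ the nearest point projection to $S$, which is defined near $S$.

Let $\Sigma$ be a minimal capillary hypersurface with angle $\theta<\pi/2$ and $\e=\sin\theta$. On $\partial\Sigma$,
\begin{align}\label{conormal}
\mu=\cos\theta\,\bar\mu-\e\,N.
\end{align}
By Lemma \ref{defining}, there are $b,\,\kappa>0$ and $\rho\in C^\infty(\bar M)$ such that $\rho>0$ in $M$, $\rho=d-\kappa\,d^2$ near $S$, and the trace of $D^2\rho$ over every hyperplane is at most $-2\,n\,b$. Let $u=\rho|_\Sigma$. Since $\Sigma$ is minimal,
\begin{align}\label{Hessian}
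\nabla^2u=D^2\rho|_\Sigma-(\nu\cdot D\rho)\,A\qquad\text{and}\qquad\Delta u=\tr D^2\rho-D^2\rho(\nu,\nu).
\end{align}
Consequently, $|\nabla^2u|+|\nabla\Delta u|\leq C\,(1+|A|)$ and
\begin{align}\label{almost Serrin}
\begin{dcases}
\quad 2\,n\,b\leq-\Delta u\leq C\qquad&\text{in $\Sigma$,}\\
\quad u>0&\text{in $\Sigma\setminus\partial\Sigma$, and}\\
\quad u=0,\quad\nabla u=-\e\,\mu\qquad&\text{on $\partial\Sigma$.}
\end{dcases}
\end{align}
Integrating $\Delta u$ and $u\,\Delta u$ gives
\begin{align}\label{flux}
\e\,|\partial\Sigma|\leq C\,|\Sigma|\qquad\text{and}\qquad\int_\Sigma|\nabla u|^2\leq C\,\int_\Sigma u.
\end{align}
Given $\beta>0$, let
$$
P_\beta=|\nabla u|^2+2\,\beta\,u\qquad\text{and}\qquad T_\beta=\nabla^2u+\beta\operatorname{Id}.
$$
Then $\nabla P_\beta=2\,T_\beta\nabla u$. The Ricci tensor of $\Sigma$ is $-A^2$, so that Bochner's formula reads
\begin{align}\label{Bochner}
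\frac12\,\Delta P_\beta=|T_\beta|^2+\beta\,(-\Delta u-n\,\beta)+\nabla u\cdot\nabla\Delta u-|A\nabla u|^2.
\end{align}
We abbreviate $P=P_b$ and $T=T_b$. By \eqref{almost Serrin}, $\psi=\sqrt P$ is smooth and positive on $\Sigma$.

\begin{lem}\label{test}
Let $\theta$ be sufficiently small, depending only on $S$. For every Lipschitz function $\phi$ on $\Sigma$,
$$
Q(\psi\,\phi)\leq\int_\Sigma P\,|\nabla\phi|^2+C\,\int_\Sigma|\nabla u|^2\,\phi^2-c\,\int_\Sigma(1+|A|^2)\,\phi^2-c\,\e\,\int_{\partial\Sigma}\phi^2.
$$
\end{lem}
\begin{proof}
Integration by parts gives
\begin{align}\label{substitution}
Q(\psi\,\phi)=\int_\Sigma P\,|\nabla\phi|^2-\int_\Sigma\psi\,(\Delta\psi+|A|^2\,\psi)\,\phi^2+\int_{\partial\Sigma}\psi\,(\mu\cdot\nabla\psi-q\,\psi)\,\phi^2.
\end{align}
Let $t_1,\dots,t_n$ be the eigenvalues of $T$, where $|t_1|$ is largest. Since $|\nabla u|\leq\psi$, we have $|\nabla\psi|\leq|t_1|$. Since $\tr A=0$, we have $|A\nabla u|^2\leq\frac{n-1}{n}\,|A|^2\,P$. By \eqref{almost Serrin} and \eqref{Bochner},
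\begin{align*}
\psi\,(\Delta\psi+|A|^2\,\psi)&=\frac12\,\Delta P-|\nabla\psi|^2+|A|^2\,P\\
&\geq\sum_{i=2}^nt_i^2+n\,b^2+\frac1n\,|A|^2\,P-C\,|\nabla u|\,(1+|A|).
\end{align*}
As $|\tr T|\leq C$, there holds $t_1^2\leq C\,(1+\sum_{i\geq2}t_i^2)$. Together with \eqref{Hessian}, this gives
$$
\sum_{i=2}^nt_i^2+n\,b^2\geq c\,\big(1+(\nu\cdot D\rho)^2\,|A|^2\big).
$$
Moreover, $(\nu\cdot D\rho)^2+P=|D\rho|^2+2\,b\,\rho\geq c$. By Young's inequality,
\begin{align}\label{interior}
\psi\,(\Delta\psi+|A|^2\,\psi)\geq c\,(1+|A|^2)-C\,|\nabla u|^2.
\end{align}
On $\partial\Sigma$, we have $\psi=\e$ and, by \eqref{conormal}, $D^2\rho(\mu,\mu)=-\cos^2\theta\,h(\bar\mu,\bar\mu)-2\,\kappa\,\e^2$. Hence
$$
\mu\cdot\nabla\psi=-T(\mu,\mu)=\cos^2\theta\,h(\bar\mu,\bar\mu)+2\,\kappa\,\e^2+\cos\theta\,A(\mu,\mu)-b.
$$
The term $A(\mu,\mu)$ cancels against the one in $q$, and
\begin{align}\label{boundary}
\mu\cdot\nabla\psi-q\,\psi=-b+\e^2\,(2\,\kappa-h(\bar\mu,\bar\mu))\leq-\frac b2
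\end{align}
if $\theta$ is small. Now insert \eqref{interior} and \eqref{boundary} into \eqref{substitution}.
\end{proof}

From now on, $\theta$ is as in Lemma \ref{test} and
$$v=u+\e^2.$$
The next proof uses a classical integration by parts for positive functions; cf.~\cite{LionsVillani}.

\begin{coro}\label{Hardy}
Let $\phi$ be Lipschitz with $Q(\psi\,\phi)\geq0$. Then
$$
\int_\Sigma\left(1+\frac{|\nabla u|^2}{v}\right)\phi^2\leq C\,\int_\Sigma P\,(\phi^2+|\nabla\phi|^2).
$$
\end{coro}
\begin{proof}
We apply the divergence theorem to $\phi^2\,v^{-1}\,|\nabla u|^2\,\nabla u$ and find that
$$
\int_\Sigma\frac{|\nabla u|^4}{v^2}\,\phi^2\leq\e\,\int_{\partial\Sigma}\phi^2+C\,\int_\Sigma\frac{|\nabla u|^2}{v}\,|\phi|\,\big(|\nabla^2u|\,|\phi|+|\nabla u|\,|\nabla\phi|\big).
$$
After absorbing,
$$
\int_\Sigma\frac{|\nabla u|^4}{v^2}\,\phi^2\leq2\,\e\,\int_{\partial\Sigma}\phi^2+C\,\int_\Sigma(1+|A|^2)\,\phi^2+C\,\int_\Sigma P\,|\nabla\phi|^2.
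$$
By Lemma \ref{test}, both the right side and $\int_\Sigma\phi^2$ are at most $C\,\int_\Sigma P\,(\phi^2+|\nabla\phi|^2)$. Finally, $|\nabla u|^2/v\leq1+|\nabla u|^4/v^2$.
\end{proof}

\section{Area estimates}
In this section, $I\geq1$ is an integer and $\ind(\Sigma)\leq I$. Constants $C_I$ depend only on $S$ and $I$. We call a ball unstable if there is a Lipschitz function $\phi$ on $\Sigma$ with compact support in this ball and $Q(\phi)<0$, and stable otherwise. A family of disjoint unstable balls has at most $\ind(\Sigma)$ members.

The following selection argument is standard; cf.~\cite{Song}.

\begin{lem}\label{points}
There is a nonempty set $Z\subset\Sigma$ of at most $I$ points such that $r=\dist(\,\cdot\,,Z)$ satisfies
\begin{align}\label{weighted}
\int_\Sigma r^2\left(1+\frac{|\nabla u|^2}{v}\right)\leq C\,\int_\Sigma u.
\end{align}
\end{lem}
\begin{proof}
We consider balls centered on $\Sigma$. By the Sobolev and trace inequalities on $\Sigma$, the radii of unstable balls have a positive lower bound. We select unstable balls one after another. At each step, among the unstable balls disjoint from those already selected, we take one whose radius is at most twice the infimum. This ends after at most $I$ steps. Let $Z$ be the set of centers, or any one point if there is no unstable ball.

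An unstable ball $B_s(x)$ meets a selected ball. The first one that it meets has radius at most $2\,s$, so that $r(x)<3\,s$. Thus, $B_{r(x)/3}(x)$ is stable for all $x\in\Sigma\setminus Z$.

By Vitali's lemma, there are $x_i\in\Sigma\setminus Z$ such that, with $r_i=r(x_i)$, the balls $B_{r_i/40}(x_i)$ are disjoint and the balls $B_{r_i/8}(x_i)$ cover $\Sigma\setminus Z$. Since $r$ is $1$-Lipschitz, the overlap of the balls $B_{r_i/4}(x_i)$ is bounded in terms of $n$. The function $\phi_i(x)=(r_i/4-|x-x_i|)_+$ satisfies $Q(\psi\,\phi_i)\geq0$, $\phi_i+|\nabla\phi_i|\leq C$, and $\phi_i\geq r/9$ on $B_{r_i/8}(x_i)$. We apply Corollary \ref{Hardy} to each $\phi_i$ and sum. By \eqref{flux}, $\int_\Sigma P\leq C\,\int_\Sigma u$, and \eqref{weighted} results.
\end{proof}

If $Z$ is a single point, then $\Delta r^2=2\,n$. The next lemma provides a substitute in general.

\begin{lem}\label{weight}
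There is a Lipschitz function $w$ on $\Sigma$ with $0\leq w\leq C_I\,r^2$ and $\Delta w\geq2\,n$ weakly in $\Sigma\setminus\partial\Sigma$.
\end{lem}
\begin{proof}
Fix a smooth function $\ell:(0,\infty)\to[0,\infty)$ with $\ell(t)=-\log t$ for $t\leq1/4$ and $\ell(t)=0$ for $t\geq1/3$. For distinct $p,\,p'\in Z$, let
$$
\ell_{p,p'}(x)=|p-p'|^2\,\ell\left(\frac{|x-p'|}{|p-p'|}\right).
$$
As $\Sigma$ is minimal, $\Delta\log|x-p'|\geq(n-2)\,|x-p'|^{-2}\geq0$. By scaling, there is $C_0\geq1$ depending only on $n$ such that $\Delta\ell_{p,p'}\leq C_0$ on $\Sigma\setminus\{p'\}$. Let $\tau=1/(C_0\,I)$ and
$$
w_p(x)=\bigg(|x-p|^2-\tau\sum_{p'\in Z\setminus\{p\}}\ell_{p,p'}(x)\bigg)_+.
$$
Then $w_p(x)=0$ if $|x-p'|\leq e^{-4/\tau}\,|p-p'|$ for some $p'\neq p$. At all other points, $|x-p|\leq(1+e^{4/\tau})\,r(x)$. Thus, $w_p$ is Lipschitz and $w_p\leq C_I\,r^2$. The function in parentheses is subharmonic away from the points $p'$, so that $w_p$ is subharmonic.

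Let $w=\sum_{p\in Z}w_p$. If $p\in Z$ is closest to $x$, then $|x-p'|\geq|p-p'|/2$ for all $p'\in Z$. Near $x$, we then have $w_p=|\cdot-\,p|^2$ and hence $\Delta w\geq2\,n$.
\end{proof}

\begin{lem}\label{concentration}
We have $\displaystyle\int_\Sigma(u+r^2)\leq C_I\,\e^2\,|\Sigma|$.
\end{lem}
\begin{proof}
Let $G=v\,\log(v/\e^2)-u$. Then $G\geq0$ and $\nabla G=\log(v/\e^2)\,\nabla u$. Both $G$ and $\nabla G$ vanish on $\partial\Sigma$, and
$$
\Delta G=\frac{|\nabla u|^2}{v}+\log\Big(\frac{v}{\e^2}\Big)\,\Delta u\leq\frac{|\nabla u|^2}{v}.
$$
By Lemma \ref{weight} and \eqref{weighted},
$$
2\,n\,\int_\Sigma G\leq-\int_\Sigma\nabla w\cdot\nabla G=\int_\Sigma w\,\Delta G\leq C_I\,\int_\Sigma r^2\,\frac{|\nabla u|^2}{v}\leq C_I\,\int_\Sigma u.
$$
Let $\bar v$ be the mean of $v$ over $\Sigma$. By Jensen's inequality,
$$
\bar v\,\log\frac{\bar v}{\e^2}\leq\frac1{|\Sigma|}\,\int_\Sigma v\,\log\frac{v}{\e^2}\leq C_I\,\bar v.
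$$
Hence $\bar v\leq C_I\,\e^2$. The bound for $\int_\Sigma r^2$ is now a consequence of \eqref{weighted}.
\end{proof}

\begin{prop}\label{area}
If $\theta$ is sufficiently small, depending only on $S$ and $I$, then $|\Sigma|\leq C_I\,\theta^n$.
\end{prop}
\begin{proof}
By Lemma \ref{concentration}, there is $s_0=C_I\,\e$ such that at least half of the area of $\Sigma$ lies in $\{r<s_0\}$. Thus, $|\Sigma\cap B_{s_0}(p)|\geq|\Sigma|/(2\,I)$ for some $p\in Z$. Given an integer $K\geq1$, there is $s\in\{s_0,2\,s_0,\dots,2^{K-1}\,s_0\}$ with
$$|\Sigma\cap B_{2s}(p)\setminus B_s(p)|\leq|\Sigma|/K.$$
Let $X$ be a smooth vector field supported in $B_{2s}(p)$ with $X(x)=x-p$ in $B_s(p)$, $|X|\leq2\,s$, and $|DX|\leq C$. If $K$ is large in terms of $I$, then
$$
\int_\Sigma\dv_\Sigma X\geq\Big(\frac n{2\,I}-\frac CK\Big)\,|\Sigma|\geq\frac{|\Sigma|}{2\,I}.
$$
With this choice, $s\leq C_I\,\e$, and we may assume that $s\leq1$. Let $X^\top$ be the part of $X$ tangent to $S$. By \eqref{conormal} and \eqref{flux},
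$$
\int_\Sigma\dv_\Sigma X=\int_{\partial\Sigma}X\cdot\mu=\cos\theta\,\int_W\dv_SX^\top-\e\,\int_{\partial\Sigma}X\cdot N\leq C\,s^n+C\,s\,|\Sigma|.
$$
For small $\theta$, the last term can be absorbed.
\end{proof}

\section{Gradient estimates}\label{gradient section}
In this section, $\Sigma_k$ are minimal capillary hypersurfaces with angles $\theta_k$ and wetting surfaces $W_k$ such that
\begin{align}\label{small}
\theta_k\to0\qquad\text{and}\qquad|\Sigma_k|\to0.
\end{align}
Nothing is assumed about their index. Let $\e_k=\sin\theta_k$. We call the points in the closure of $S\setminus W_k$ dry, so that the points of $\partial\Sigma_k$ are dry. As in \cite{KagayaTonegawa,DEGL}, we consider the measures
$$
V_k(B)=|\Sigma_k\cap B|+\cos\theta_k\,|(S\setminus W_k)\cap B|.
$$
By Lemma \ref{monotonicity}, $e^{Cs}\,s^{-n}\,V_k(B_s(z))$ is nondecreasing in $s\in(0,c)$ for every $z\in S$. Letting $s\to0$ here and in the monotonicity formula for minimal hypersurfaces, we see that, for $s<c$,
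\begin{align}\label{lower}
\begin{aligned}
V_k(B_s(z))&\geq e^{-Cs}\,\cos\theta_k\,\omega_n\,s^n\qquad&&\text{if $z$ is dry, and}\\
|\Sigma_k\cap B_s(x)|&\geq\omega_n\,s^n&&\text{if $x\in\Sigma_k$ and $B_s(x)\cap\partial\Sigma_k=\emptyset$.}
\end{aligned}
\end{align}
In particular, $V_k(B_s(x))\geq c\,s^n$ for all $x\in\spt V_k$.

\begin{lem}\label{blowup}
Let $z_k\in\partial\Sigma_k$ and $s_k\to0$. Apply a rigid motion that takes $z_k$ to $0$ and $N(z_k)$ to $e_{n+1}$, and dilate by $1/s_k$. The rescaled measures $V_k$ converge to the area measure of $\Pi=\R^n\times\{0\}$, and their supports converge to $\Pi$ locally in Hausdorff distance.
\end{lem}
\begin{proof}
We keep the notation for the rescaled objects and write $S_k$ for the image of $S$ and $d_k$ for the distance to $S_k$. On the closure of the rescaled container, $d_k\to x_{n+1}$ locally smoothly. We use monotonicity to compare with a small fixed radius before rescaling, use that $|\Sigma_k|\to0$, and then let this radius tend to zero. This shows that a subsequence of $V_k$ converges to a measure $V$ with
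\begin{align}\label{upper}
V(B_t(0))\leq\omega_n\,t^n\qquad\text{for all $t>0$.}
\end{align}
By \eqref{lower}, $\spt V_k\to\spt V$ locally in Hausdorff distance. In particular, $0\in\spt V$.

We claim that $\Pi\subset\spt V$. Otherwise, there are $y\in\Pi$ and $\tau>0$ with $B_\tau(y)\cap\spt V_k=\emptyset$ for large $k$. Let $a>0$ be a small constant, to be chosen in terms of $n$ and $\tau$, and let $x_k$ be a point where
$$
f_k(x)=a\,|x-y|^{-n}-d_k(x)
$$
attains its maximum on the compact set $\spt V_k$. Since $f_k(x_k)\geq f_k(0)=a\,|y|^{-n}$,
$$
\tau\leq|x_k-y|\leq|y|\qquad\text{and}\qquad d_k(x_k)\leq a\,\tau^{-n}.
$$
We may assume that $x_k\to y+t\,e$ where $t\geq\tau$ and $|e|=1$. Then
\begin{align}\label{barrier gradient}
Df_k(x_k)\to-e_{n+1}-a\,n\,t^{-n-1}\,e\qquad\text{and}\qquad0\leq e\cdot e_{n+1}\leq a\,\tau^{-n-1}.
\end{align}

Suppose that $x_k\in S_k$ for infinitely many $k$. Then $e\in\Pi$ and, by \eqref{barrier gradient}, the part of $Df_k(x_k)$ tangent to $S_k$ has a nonzero limit. If $x_k\notin\partial\Sigma_k$, then $x_k$ is an interior point of the dry set, and this part vanishes. If $x_k\in\partial\Sigma_k$, then $Df_k(x_k)$ is orthogonal to $\partial\Sigma_k$. Moving from $x_k$ into the dry set and into $\Sigma_k$, we also obtain
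$$Df_k(x_k)\cdot\bar\mu\leq0\leq Df_k(x_k)\cdot\mu.$$
As $|\mu-\bar\mu|\leq\theta_k$, the tangential part tends to zero. Both cases are impossible.

Thus, $x_k\in\Sigma_k\setminus\partial\Sigma_k$ for large $k$, and $Df_k(x_k)$ is normal to $\Sigma_k$. By \eqref{barrier gradient}, if $a$ is small, then $(\nu(x_k)\cdot e)^2\leq1/(n+2)$ for large $k$. Since $\Sigma_k$ is minimal,
$$
0\geq\Delta f_k(x_k)=a\,n\,t^{-n-2}\,\big(2-(n+2)\,(\nu(x_k)\cdot e)^2\big)+o(1)\geq a\,n\,t^{-n-2}+o(1).
$$
This contradiction proves the claim.

Let $x\in\Pi$. Either $x$ is a subsequential limit of dry points, or a neighborhood of $x$ contains no dry point for large $k$. In the latter case, $x$ is a limit of points of $\Sigma_k$ by the claim. In both cases, \eqref{lower} gives $V(\bar B_t(x))\geq\omega_n\,t^n$ for small $t$. By the density theorem \cite[\S3]{Simon}, $V$ is at least the area measure of $\Pi$. By \eqref{upper}, the two are equal. In particular, the limit is independent of the subsequence.
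\end{proof}

\begin{lem}\label{graph}
We have $\sup_{\Sigma_k}(d+|\nabla d|)\to0$. For large $k$, $\pr$ maps $\Sigma_k$ diffeomorphically onto $W_k$.
\end{lem}
\begin{proof}
Let $x_k\in\Sigma_k\setminus\partial\Sigma_k$ be arbitrary. Let $z_k\in\partial\Sigma_k$ be closest to $x_k$ and $s_k=|x_k-z_k|$. By \eqref{small} and \eqref{lower}, $d(x_k)\leq s_k\to0$. We rescale as in Lemma \ref{blowup}. Then $B_1(x_k)\cap\partial\Sigma_k=\emptyset$ and
\begin{align}\label{one sheet}
\omega_n\leq|\Sigma_k\cap B_1(x_k)|\leq V_k(B_1(x_k))=\omega_n+o(1).
\end{align}
By Allard's theorem \cite{Allard}, a minimal hypersurface through the center of a unit ball whose area is sufficiently close to $\omega_n$ is, in a concentric ball of definite radius, a single graph with uniform bounds on all derivatives. By Lemma \ref{blowup}, these graphs converge smoothly to a subset of $\Pi$. It follows that $|\nabla d|(x_k)\to0$. Moreover, the segment from $x_k$ to $\pr(x_k)$, which is almost vertical and has length $o(1)$, meets $\Sigma_k$ only at $x_k$.

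The set $S_k\cap B_{1/2}(x_k)$ is connected and disjoint from $\partial\Sigma_k$. By \eqref{one sheet}, its dry part has area $o(1)$ and is therefore empty. Thus, $\pr(x_k)$ is an interior point of $W_k$.

Since the points $x_k$ were arbitrary, $\pr:\Sigma_k\to W_k$ is an injective local diffeomorphism for large $k$. It maps the interior to the interior and is the identity on $\partial\Sigma_k=\partial W_k$. Its image is thus open and closed in $W_k$. As $S$ is connected and $\partial\Sigma_k\neq\emptyset$, every component of $W_k$ meets $\partial W_k$. Hence the map is onto.
\end{proof}

\begin{lem}\label{P bound}
Let $\beta>0$ be such that $n\,\beta<\liminf_{k\to\infty}\min_{W_k}H$. For large $k$,
$$
|\nabla u|^2+2\,\beta\,u\leq\e_k^2\qquad\text{on $\Sigma_k$.}
$$
\end{lem}
\begin{proof}
By Lemma \ref{graph} and \eqref{Hessian}, we have $|\nabla u|=o(1)$, $-\Delta u=H\circ\pr+o(1)$, and $|A|\leq C\,(1+|T_\beta|)$, uniformly on $\Sigma_k$. By \eqref{Bochner},
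$$
\frac12\,\Delta P_\beta\geq|T_\beta|^2+\beta\,(H\circ\pr-n\,\beta)-o(1)\,(1+|T_\beta|^2)>0.
$$
Thus, $P_\beta$ attains its maximum on $\partial\Sigma_k$, where it equals $\e_k^2$.
\end{proof}

The trace of $D^2\rho$ over the tangent spaces of $S$ is $-H$, so that $2\,n\,b\leq\min H$. Lemma \ref{P bound} therefore applies with $\beta=b$ and gives $P\leq\e_k^2$. By Lemma \ref{test}, for large $k$ and all Lipschitz functions $\phi$,
\begin{align}\label{simple test}
Q(\psi\,\phi)\leq\e_k^2\,\int_{\Sigma_k}|\nabla\phi|^2-c\,\int_{\Sigma_k}\phi^2.
\end{align}

\begin{lem}\label{density}
For large $k$, all $x\in\Sigma_k$, and all $s>0$,
$$
c\,\min\{s,\e_k\}^n\leq|\Sigma_k\cap B_s(x)|\leq C\,s^n.
$$
\end{lem}
\begin{proof}
The upper bound holds by Lemma \ref{graph}. Let $m(s)=|\Sigma_k\cap B_s(x)|$. For almost every $s$, we have $|\Sigma_k\cap\partial B_s(x)|\leq m'(s)$. Integrating $\Delta u$ over $\Sigma_k\cap B_s(x)$ and using that $|\nabla u|\leq\e_k$, we obtain
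$$
\e_k\,|\partial\Sigma_k\cap B_s(x)|\leq C\,m(s)+\e_k\,m'(s).
$$
The isoperimetric inequality for minimal hypersurfaces \cite{MichaelSimon} gives
$$
m(s)^{\frac{n-1}n}\leq C\,|\partial(\Sigma_k\cap B_s(x))|\leq C\,\big(\e_k^{-1}\,m(s)+m'(s)\big).
$$
Hence $(m^{1/n})'\geq c$ almost everywhere on $\{m\leq c\,\e_k^n\}$. As $m$ is positive and nondecreasing, the lower bound follows by integration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gradient theorem}]
It suffices to prove the conclusions for large $k$ along every sequence that satisfies \eqref{small}, with constants that depend only on $S$. The statements on the graph follow from Lemma \ref{graph} and $P\leq\e_k^2$.

Let $K\geq3$ be an integer and suppose that $B_{K\e_k}(x)$ is stable for some $x\in\Sigma_k$. For $1\leq j\leq K-2$, we use $\phi=\min\{1,(j+1-|\cdot-\,x|/\e_k)_+\}$ in \eqref{simple test}. With $m$ as in the previous proof, this gives $m((j+1)\,\e_k)\geq(1+c)\,m(j\,\e_k)$. By Lemma \ref{density}, $(1+c)^{K-2}\leq C\,K^n$. We fix $K$ so large that this fails. Then $B_{K\e_k}(x)$ is unstable for every $x\in\Sigma_k$. A maximal disjoint family of such balls has at most $\ind(\Sigma_k)$ members, and the balls of twice the radius cover $\Sigma_k$. By Lemma \ref{density}, $|\Sigma_k|\leq C\,\e_k^n\,\ind(\Sigma_k)$.
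\end{proof}

\section{Asymptotics}\label{asymptotics section}
Given $p\in S$, we choose Euclidean coordinates with $p=0$ and $N(p)=e_{n+1}$. Locally, this can be done smoothly in $p$. Near $p$, $S$ is the graph of a function $g$. Let $\hat H(z)=H(z,g(z))$ and
$$
\sigma(y)=\e^{-2}\,g(\e\,y)=\frac12\,y\cdot h\,y+O(\e),
$$
where $h=h(p)$. Given a bounded domain $\Omega\subset\R^n$ and a function $U$ that is positive in $\Omega$ and zero on $\partial\Omega$, let
$$
\Sigma(\Omega,U)=\{(\e\,y,\,\e^2\,(\sigma+U)(y)):y\in\bar\Omega\}.
$$
We extend $U$ by zero. Let $\Phi(\xi)=\e^{-2}\,(\sqrt{1+\e^2\,|\xi|^2}-1)$, so that $\dv(D\Phi(D\sigma))=\hat H(\e\,y)$. After an integration by parts, the free energy of $\Sigma(\Omega,U)$ is seen to be $\e^{n+2}\,J(\Omega,U)$ where
\begin{align*}
J(\Omega,U)&=\int_\Omega\big(F(y,DU)-\hat H(\e\,y)\,U\big)\qquad\text{and}\\
F(y,\xi)&=\Phi(D\sigma+\xi)-\Phi(D\sigma)-D\Phi(D\sigma)\cdot\xi+\frac{\sqrt{1+\e^2\,|D\sigma|^2}}{1+\sqrt{1-\e^2}}.
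\end{align*}
The functions $\sigma$, $\Phi$, and $F$ are smooth in all variables, including $p$ and $\e$, across $\e=0$. By Taylor expansion, locally uniformly with all derivatives in $(y,\xi)$,
\begin{align}\label{F}
F(y,\xi)=\frac12\,(1+|\xi|^2)+\e^2\,F_2(h\,y,\xi)+O(\e^3)
\end{align}
where
\begin{align}\label{F2}
8\,F_2(\zeta,\xi)=1+2\,|\zeta|^2-4\,(\zeta\cdot\xi)^2-2\,|\zeta|^2\,|\xi|^2-4\,(\zeta\cdot\xi)\,|\xi|^2-|\xi|^4.
\end{align}
The hypersurface $\Sigma(\Omega,U)$ is minimal and has angle $\theta$ if and only if
\begin{align}
\dv(D\Phi(D\sigma+DU))&=0\qquad\text{in $\Omega$ and}\label{MSE}\\
F(y,DU)-DU\cdot D_\xi F(y,DU)&=0\qquad\text{on $\partial\Omega$.}\label{angle}
\end{align}
Indeed, the left side of \eqref{angle} equals $\e^{-2}\,\sqrt{1+\e^2\,|D\sigma|^2}\,(\nu\cdot N-\cos\theta)$. By \eqref{F}, it also equals $\frac12\,(1-|DU|^2)+O(\e^2)$. For $\e=0$, these equations are $-\Delta U=H(p)$ and $|DU|=1$. They are solved on $B_R(a)$, $a\in\R^n$, by
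$$
U^a(y)=\frac{(R^2-|y-a|^2)_+}{2\,R}\qquad\text{where}\qquad R=\frac n{H(p)}.
$$

For the rest of this section, we assume that $\Sigma_k$ satisfies \eqref{small} and that there are $p_k\in S$ with
\begin{align}\label{cluster}
p_k\to p\qquad\text{and}\qquad\sup_{x\in\Sigma_k}|x-p_k|=O(\e_k).
\end{align}
By Theorem \ref{gradient theorem}, $\Sigma_k\cup(S\setminus W_k)$ is a normal graph over $S$ with Lipschitz constant $O(\e_k)$. Near $p_k$, it is therefore also a graph over $T_{p_k}S$. In the coordinates at $p_k$, we have $\Sigma_k=\Sigma(\Omega_k,U_k)$, where the sets $\Omega_k$ and the gradients $DU_k$ are uniformly bounded. By Lemma \ref{density},
\begin{align}\label{rescaled density}
|\Omega_k\cap B_s(y)|\geq c\,s^n\qquad\text{for all $y\in\bar\Omega_k$ and $s\leq1$.}
\end{align}
On $\Sigma_k$, we have $u=\e_k^2\,(U_k+o(1))$ and $|\nabla u|=\e_k\,(|DU_k|+o(1))$. Lemma \ref{P bound} applies with every $\beta<1/R$. Thus,
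\begin{align}\label{sharp P}
\sup_{\Omega_k}\Big(|DU_k|^2+\frac2R\,U_k\Big)\leq1+o(1).
\end{align}

\begin{prop}\label{balls}
We have $|\nabla H(p_k)|=O(\e_k)$. After passing to a subsequence, there are $m\geq1$ disjoint balls $B_R(a_1),\dots,B_R(a_m)$, with union $\Omega$, such that $U_k\to U^{a_1}+\dots+U^{a_m}$ uniformly, $\chi_{\Omega_k}\to\chi_\Omega$ in $L^1$, and $\bar\Omega_k\to\bar\Omega$ in Hausdorff distance. For large $k$, $m\leq\ind(\Sigma_k)$.
\end{prop}
\begin{proof}
The pair $(\Omega_k,U_k)$ is critical for $J$. Translating it and using \eqref{F}, we obtain
$$
0=\int_{\Omega_k}\big(D_yF(y,DU_k)-\e_k\,D\hat H(\e_k\,y)\,U_k\big)=-\e_k\,\nabla H(p_k)\,\int_{\Omega_k}U_k+O(\e_k^2).
$$
Likewise, the variations $t\,U_k$ and $U_k(\,\cdot\,/t)$ at $t=1$ give
\begin{align*}
\int_{\Omega_k}|DU_k|^2&=\frac nR\,\int_{\Omega_k}U_k+o(1)\qquad\text{and}\\
\frac n2\,|\Omega_k|+\frac{n-2}2\,\int_{\Omega_k}|DU_k|^2&=\frac{n^2}R\,\int_{\Omega_k}U_k+o(1).
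\end{align*}
Therefore,
\begin{align}\label{Pohozaev}
|\Omega_k|=\frac{n+2}{R}\,\int_{\Omega_k}U_k+o(1)=\int_{\Omega_k}\Big(|DU_k|^2+\frac2R\,U_k\Big)+o(1).
\end{align}
By \eqref{rescaled density} and \eqref{Pohozaev}, $\int_{\Omega_k}U_k\geq c$. This proves that $|\nabla H(p_k)|=O(\e_k)$.

A subsequence of $U_k$ converges uniformly to a Lipschitz function $U$, and $\Omega=\{U>0\}$ is nonempty and bounded. By interior estimates for \eqref{MSE}, the convergence is locally smooth in $\Omega$ and $-\Delta U=n/R$ there. By \eqref{sharp P} and \eqref{Pohozaev},
$$
|DU|^2+\frac2R\,U=1\qquad\text{in $\Omega$.}
$$
Taking the Laplacian, we get $|D^2U|^2=(\Delta U)^2/n$, that is, $D^2U=-R^{-1}\operatorname{Id}$. On each component of $\Omega$, we thus have $U(y)=(R^2-|y-a|^2)/(2\,R)$ for some $a\in\R^n$. Since $U$ vanishes on the boundary of this component, the component is $B_R(a)$. As $\Omega$ is bounded, there are finitely many components.

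By direct computation, $(n+2)\,R^{-1}\int_\Omega U=|\Omega|$. By \eqref{Pohozaev}, $|\Omega_k|\to|\Omega|$. Every compact subset of $\Omega$ lies in $\Omega_k$ for large $k$, so that $\chi_{\Omega_k}\to\chi_\Omega$ in $L^1$. Together with \eqref{rescaled density}, this gives Hausdorff convergence.

The closed balls $\bar B_R(a_i)$ touch at finitely many points, and points have zero capacity as $n\geq2$. Given $\tau>0$, there is thus a Lipschitz function $\eta:\R^n\to[0,1]$ that vanishes near these points and satisfies $\int(|D\eta|^2+1-\eta^2)<\tau$. The compact sets $\bar B_R(a_i)\cap\spt\eta$ are disjoint. Multiplying $\eta$ by cutoff functions, we obtain Lipschitz functions $\phi_1,\dots,\phi_m$ with disjoint supports and $\phi_i=\eta\,\chi_{B_R(a_i)}$ in $\Omega$. We regard them as functions on $\Sigma_k$. By \eqref{simple test} and the convergence in $L^1$,
$$
\limsup_{k\to\infty}\e_k^{-n}\,Q(\psi\,\phi_i)\leq\int_\Omega|D\phi_i|^2-c\,\int_\Omega\phi_i^2\leq\tau-c\,(\omega_n\,R^n-\tau).
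$$
This is negative for small $\tau$, so that $m\leq\ind(\Sigma_k)$.
\end{proof}

We say that a function $U\geq0$ is $\delta$-flat in $B_s(z)$ if there is a unit vector $e$ such that
$$
((y-z)\cdot e-\delta\,s)_+\leq U(y)\leq((y-z)\cdot e+\delta\,s)_+\qquad\text{for all $y\in B_s(z)$.}
$$

\begin{lem}[{\cite[Lemma 4.1]{DeSilva}}]\label{flatness}
There are $\lambda,\,\delta_0\in(0,1)$ depending only on $n$ such that the following holds for all $\delta\in(0,\delta_0]$. Let $a^{ij}$ and $f_1$ be H\"older continuous and $f_0$ be continuous in $B_1(0)$ with
$$\|a^{ij}-\delta^{ij}\|_\infty\leq\delta,\qquad\|f_0\|_\infty\leq\delta^2,\qquad\text{and}\qquad\|f_1-1\|_\infty\leq\delta^2.$$
Let $U\geq0$ be a viscosity solution of $a^{ij}\,D_{ij}U=f_0$ in $\{U>0\}$ and $|DU|=f_1$ on $\partial\{U>0\}$ with $0\in\partial\{U>0\}$. If $U$ is $\delta$-flat in $B_1(0)$, then $U$ is $\delta/2$-flat in $B_\lambda(0)$.
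\end{lem}

\begin{prop}\label{smooth}
If $m=1$ in Proposition \ref{balls}, then $\Omega_k\to B_R(a_1)$ and $U_k\to U^{a_1}$ smoothly up to the boundary.
\end{prop}
\begin{proof}
By \eqref{MSE} and \eqref{angle}, $a_k^{ij}\,D_{ij}U_k=O(1)$ in $\Omega_k$ where $a^{ij}_k=\delta^{ij}+O(\e_k^2)$, and $|DU_k|=1+O(\e_k^2)$ on $\partial\Omega_k$. The data are smooth and extend to Lipschitz functions on $\R^n$ with the same bounds.

Let $\delta\in(0,\delta_0]$. By the uniform and Hausdorff convergence in Proposition \ref{balls}, for every sufficiently small $s>0$ and all large $k$, $U_k$ is $\delta$-flat in $B_s(z)$ for all $z\in\partial\Omega_k$. We fix such an $s$ so small that Lemma \ref{flatness} applies to $s^{-1}\,U_k(z+s\,\cdot\,)$. By iteration, $U_k$ is $\delta$-flat in $B_{\lambda^js}(z)$ for all $j\geq0$. Hence it is $\delta/\lambda$-flat in $B_t(z)$ for all $t\leq s$.

Let $L_k=\max_{\bar\Omega_k}|D^2U_k|$. Consider arbitrary $z_k\in\partial\Omega_k$ and $t_k\to0$ with $t_k\,L_k\leq1$, and let
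$$\tilde U_k(y)=t_k^{-1}\,U_k(z_k+t_k\,y)\qquad\text{and}\qquad\tilde\Omega_k=\{\tilde U_k>0\}.$$
Then $|D^2\tilde U_k|\leq1$ in $\tilde\Omega_k$. Since $\delta$ above was arbitrary, after a rotation and along a subsequence, $\tilde U_k\to(y_n)_+$ locally uniformly and $\partial\tilde\Omega_k\to\{y_n=0\}$ locally in Hausdorff distance. We claim that the convergence is locally smooth up to the boundary.

First, $D\tilde U_k\to e_n$ uniformly on bounded parts of the closure of $\tilde\Omega_k$. On compact subsets of $\{y_n>0\}$, this follows from the Hessian bound. Let $y_k\in\partial\tilde\Omega_k$ be bounded with $D\tilde U_k(y_k)\to e$, so that $|e|=1$. By the Hessian bound, $\tilde U_k$ stays positive along the unit segment from $y_k$ in direction $e$, and $\tilde U_k(y_k+t\,e)\geq(1-o(1))\,t-t^2/2$ for $t\in(0,1]$. In the limit, $(e\cdot e_n)_+\geq1-t/2$ for all such $t$, so that $e=e_n$. At points close to $\partial\tilde\Omega_k$, we compare the gradient with that at a closest boundary point.

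We may therefore apply the hodograph transform of \cite{KinderlehrerNirenberg}. The map $y\mapsto(y',\tilde U_k(y))$ has an inverse $(y',t)\mapsto(y',w_k(y',t))$ on any given bounded part of $\{t\geq0\}$, and $w_k$ is bounded in $C^{1,1}$ there. By \eqref{MSE} and \eqref{angle}, $w_k$ solves a uniformly elliptic quasilinear equation with a uniformly oblique first order condition on $\{t=0\}$. The structure functions are bounded with all derivatives. The tangential derivatives of $w_k$ thus solve linear oblique problems with Lipschitz coefficients, bounded right side, and Lipschitz boundary data. The $W^{2,p}$ estimates bound them in $C^{1,\alpha}$, and the equation then bounds $w_k$ in $C^{2,\alpha}$. Schauder estimates bound all higher derivatives; see \cite{ADN}. This proves the claim.

Suppose that $L_k\to\infty$ along a subsequence. Interior estimates for \eqref{MSE} give $|D^2U_k|=O(1)/\dist(\,\cdot\,,\partial\Omega_k)$. Thus, $L_k$ is attained within distance $O(1/L_k)$ of some $z_k\in\partial\Omega_k$. With $t_k=1/L_k$, we have $|D^2\tilde U_k|=1$ at a bounded sequence of points, contrary to the claim. Hence $L_k$ is bounded, and the claim applies to all $z_k\in\partial\Omega_k$ and all $t_k\to0$. It follows that the hodograph transform, with the estimates above, is available in balls of a fixed radius about all points of $\partial\Omega_k$. This gives uniform bounds on all derivatives of $\partial\Omega_k$ and $U_k$, and hence smooth convergence.
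\end{proof}

\section{Lyapunov--Schmidt reduction}
Fix a critical point $p_0$ of $H$, $K>0$, and $\alpha\in(0,1)$. In this section, $(\e,p)$ is close to $(0,p_0)$, $R=n/H(p)$, and $a\in\R^n$ satisfies $|a|\leq K$. Let $\mathcal X\subset C^{2,\alpha}(\mathbb S^{n-1})$ be the space of functions that are $L^2$-orthogonal to the linear functions. For small $\gamma\in\mathcal X$, let
$$
\Omega(a,\gamma)=\{a+t\,\omega:\omega\in\mathbb S^{n-1},\ 0\leq t<R+\gamma(\omega)\}.
$$
By the implicit function theorem, every domain that is smoothly close to a ball of radius $R$ with center in $B_{K/2}(0)$ is of this form with small $\gamma$. By the same theorem, \eqref{MSE} has a solution $U$ on $\Omega(a,\gamma)$ with zero boundary values that, after pullback to a fixed ball, depends smoothly on $(\e,p,a,\gamma)$ in $C^{2,\alpha}$ and is close to $U^a$. In particular, $U>0$ in $\Omega(a,\gamma)$. By the comparison principle, it is the only solution with these boundary values. Let
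$$
\mathcal J(\e,p,a,\gamma)=J(\Omega(a,\gamma),U).
$$

\begin{lem}\label{reduction}
The equation $D_\gamma\mathcal J=0$ has a unique small solution $\gamma(\e,p,a)\in\mathcal X$. It is smooth in the parameters and vanishes for $\e=0$. Let
$$j(\e,p,a)=\mathcal J(\e,p,a,\gamma(\e,p,a)).$$
For $\e=\sin\theta>0$ and small $\gamma$, $\Sigma(\Omega(a,\gamma),U)$ is a minimal capillary hypersurface with angle $\theta$ if and only if $\gamma=\gamma(\e,p,a)$ and $D_aj(\e,p,a)=0$.
\end{lem}
\begin{proof}
Let $\mathcal N\in C^{1,\alpha}(\mathbb S^{n-1})$ be the left side of \eqref{angle} multiplied by $(R+\gamma)^{n-1}$. Since $U$ solves \eqref{MSE},
\begin{align}\label{first variation}
D_\gamma\mathcal J(\dot\gamma)=\int_{\mathbb S^{n-1}}\mathcal N\,\dot\gamma\qquad\text{and}\qquad D_a\mathcal J=\int_{\mathbb S^{n-1}}\mathcal N\,\Big(\omega-\frac{\nabla^{\mathbb S^{n-1}}\gamma}{R+\gamma}\Big).
\end{align}
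At $\e=0$ and $\gamma=0$, we have $\mathcal N=0$, and the variation of $U$ in direction $\dot\gamma$ is the harmonic function on $B_R(a)$ with boundary values $\dot\gamma$. Hence $D_\gamma\mathcal N=R^{n-2}\,(\Lambda-1)$, where $\Lambda$ is the Dirichlet-to-Neumann map of the unit ball. Its kernel consists of the linear functions. By Schauder theory, it maps $\mathcal X$ isomorphically onto the corresponding subspace of $C^{1,\alpha}(\mathbb S^{n-1})$. The implicit function theorem gives $\gamma(\e,p,a)$.

For $\gamma=\gamma(\e,p,a)$, $\mathcal N$ is a linear function and $D_aj=D_a\mathcal J$. Since $\gamma$ is small, \eqref{first variation} shows that $D_aj=0$ if and only if $\mathcal N=0$. In this case, $\partial\Omega$ and $U$ are smooth by the hodograph transform.
\end{proof}

\begin{lem}\label{expansion}
The function $\e^{-2}\,D_a^2j$ extends smoothly across $\e=0$. There are constants $j_0$, $j_2$, and $c_0>0$ such that
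\begin{align}\label{reduced}
j(\e,p_0,a)=j_0+\e^2\,\big(j_2-c_0\,\nabla^2H(p_0)(a,a)\big)+O(\e^3).
\end{align}
\end{lem}
\begin{proof}
For $\e=0$, $(B_R(a),U^a)$ is critical for $J$, and $j(0,p,a)$ is independent of $a$. By \eqref{F},
$$
\partial_\e j(0,p,a)=-\int_{B_R(a)}(\nabla H(p)\cdot y)\,U^a=-(\nabla H(p)\cdot a)\,\int_{B_R(0)}U^0.
$$
This is linear in $a$, which proves the first statement.

If $p=p_0$, the integrand of $J$ has no term of order $\e$. Thus, $\gamma$ and $U-U^a$ are $O(\e^2)$. By criticality at $\e=0$, they contribute $O(\e^4)$ to $j$. The coefficient of $\e^2$ in $j(\e,p_0,a)$ is therefore
$$
\int_{B_R(0)}F_2\Big(h\,a+h\,y,-\frac yR\Big)\,\mathrm dy-\frac12\,\int_{B_R(0)}\nabla^2H(p_0)(a+y,a+y)\,U^0(y)\,\mathrm dy.
$$
Both integrals are polynomials of degree at most two in $a$. Substituting $-y$ for $y$ shows that they are even. The mean of $y_i\,y_j/R^2$ over $B_R(0)$ is $\delta_{ij}/(n+2)$. By \eqref{F2}, the quadratic part of the first integral is
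$$
\frac{\omega_n\,R^n}8\,\Big(2-\frac4{n+2}-\frac{2\,n}{n+2}\Big)\,|h\,a|^2=0.
$$
This gives \eqref{reduced} with $c_0=\frac12\int U^0$.
\end{proof}

\begin{lem}\label{index}
Let $\Sigma$ be the minimal capillary hypersurface given by a critical point $a$ of $j(\e,p,\,\cdot\,)$. Then $\ind(\Sigma)-1$ is the number of negative eigenvalues of $D^2_aj(\e,p,a)$.
\end{lem}
\begin{proof}
Every variation of $(a,\gamma)$ induces a variation of $\Sigma$ through minimal hypersurfaces with boundary on $S$. Its normal speed $\phi$ solves $\Delta\phi+|A|^2\,\phi=0$, and the Hessian of $\mathcal J$ in this direction is $\e^{-n-2}\,Q(\phi)$. For the variation $\dot\gamma\in\mathcal X$, the boundary values of $\phi$ are $\e^2\,\vartheta\,\dot\gamma$, where $\vartheta=-(\nu\cdot e_{n+1})\,(\omega\cdot DU)$ tends to $1$ in $C^1$ as $\e\to0$. Let $\mathcal H\subset H^1(\Sigma)$ be the subspace of codimension $n$ of all $\phi$ such that $\vartheta^{-1}\,\phi|_{\partial\Sigma}$, as a function on $\mathbb S^{n-1}$, is orthogonal to the linear functions. The speeds of the variations $\dot\gamma\in\mathcal X$ and $H^1_0(\Sigma)$ together span a dense subspace of $\mathcal H$.

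Let $\mathcal K$ be the space of speeds obtained by varying $a$ in $(a,\gamma(\e,p,a))$. After division by $\e^2$, their boundary values converge to the linear functions. Thus, $H^1(\Sigma)=\mathcal H\oplus\mathcal K$. The space $\mathcal K$ is $Q$-orthogonal to $H^1_0(\Sigma)$ by the Jacobi equation. Differentiating $D_\gamma\mathcal J=0$ in $a$ shows that it is $Q$-orthogonal to the speeds of all $\dot\gamma\in\mathcal X$. The sum is therefore $Q$-orthogonal, and $Q|_{\mathcal K}$ is represented by $\e^{n+2}\,D^2_aj$.

As $\e\to0$, $A$ stays bounded and $\e\,q\to-D^2U^a(\omega,\omega)=1/R$. By \eqref{Q}, after pullback to $B_R(0)$, the forms $\e^{2-n}\,Q$ converge in operator norm on $H^1$ to
$$
\int_{B_R(0)}|D\phi|^2-\frac1R\,\int_{\partial B_R(0)}\phi^2.
$$
This form is negative on constants. It is coercive on the functions whose trace is orthogonal to the constant and the linear functions. Hence $Q|_{\mathcal H}$ has index one for small $\e$.
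\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{bubbling}}

\begin{proof}[Proof of Theorem \ref{bubbling}]
By Proposition \ref{area}, $|\Sigma_k|=O(\theta_k^n)$ under either assumption. In particular, \eqref{small} holds. By Lemma \ref{density}, $\Sigma_k$ is covered by a bounded number of balls of radius $2\,\e_k$ centered on $\Sigma_k$. We pass to a subsequence along which the number of balls is constant and the distances between their centers, divided by $\e_k$, converge in $[0,\infty]$. Grouping the balls at finite distance splits $\Sigma_k$ into clusters $\Sigma_k^j$ of diameter $O(\e_k)$ whose mutual distances, divided by $\e_k$, tend to infinity. By Lemma \ref{graph}, each cluster is a minimal capillary hypersurface with wetting surface $\pr(\Sigma^j_k)$. We choose $p^j_k\in\partial\Sigma_k^j$ and may assume that $p^j_k\to p^j$. Each cluster then satisfies \eqref{cluster}. Since the index is additive over the clusters, (i), (ii), and (iii) follow from Propositions \ref{balls} and \ref{smooth}.

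Assume that $\ind(\Sigma_k)\leq1$. By (iii), $L=m_1=1$. We apply Lemma \ref{reduction} with $p_0=p^1$ and $K$ large. By Proposition \ref{smooth}, $\Sigma_k$ is given by a critical point $a_k$ of $j(\e_k,p^1_k,\,\cdot\,)$ for large $k$. By Lemma \ref{index} and Lemma \ref{expansion},
$$
0\leq\e_k^{-2}\,D^2_aj(\e_k,p^1_k,a_k)\to-2\,c_0\,\nabla^2H(p^1).
$$
This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p_0$ be a local maximum of $H$. By \eqref{ND}, $\nabla^2H(p_0)<0$. By \eqref{reduced}, $\e^{-2}\,D_aj(\e,p_0,a)$ is smooth and equals $-2\,c_0\,\nabla^2H(p_0)\,a$ at $\e=0$. For every $K>0$ and all sufficiently small $\e$, it therefore has exactly one zero $a(\e)$ with $|a(\e)|\leq K$. This zero is smooth in $\e$, and $a(0)=0$. Let $\Sigma_\theta(p_0)$ be the hypersurface that it defines by Lemma \ref{reduction}. It has the asserted limit as $\theta\to0$. By Lemma \ref{index}, its index is one.

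We show that (iii) implies (i). Let $\phi_0$ be the normal speed of the family $\theta\mapsto\Sigma_\theta(p_0)$ and let $W_\theta$ be the wetting surface. A variation with normal speed $\phi$ changes the area of the wetting surface at the rate $\e^{-1}\int_{\partial\Sigma}\phi$. The first variation of $|\Sigma|-\cos\theta\,|W|$ vanishes at $\Sigma_\theta(p_0)$ for every $\theta$. Differentiating this identity in $\theta$, we obtain for the bilinear form of $Q$ that
$$
Q(\phi_0,\phi)=-\int_{\partial\Sigma}\phi\quad\text{for all $\phi$},\qquad\text{and hence}\qquad Q(\phi_0)=-\e\,\frac{\mathrm d}{\mathrm d\theta}|W_\theta|.
$$
The function $\e^{-n}\,|W_\theta|$ is smooth in $\e$ and positive at $\e=0$. Thus, $Q(\phi_0)<0$ for small $\theta$. If there were $\phi$ with $\int_{\partial\Sigma}\phi=0$ and $Q(\phi)<0$, then $Q$ would be negative definite on the plane spanned by $\phi$ and $\phi_0$. As the index is one, $\Sigma_\theta(p_0)$ is weakly stable.

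That (i) implies (ii) is immediate from the definitions.

Suppose that there is no $\theta_0$ for which (ii) implies (iii). Then there are $\Sigma_k$ with angles $\theta_k\to0$ and $\ind(\Sigma_k)\leq1$ such that $\Sigma_k\neq\Sigma_{\theta_k}(p_i)$ for all $i$. By Theorem \ref{bubbling}, along a subsequence, $\Sigma_k$ is a single cluster, and $p^1_k$ converges to a critical point $p_0$ of $H$ with $\nabla^2H(p_0)\leq0$. By \eqref{ND}, $p_0$ is a nondegenerate local maximum. Since $|\nabla H(p^1_k)|=O(\e_k)$, we have $|p^1_k-p_0|=O(\e_k)$. Thus, \eqref{cluster} holds with the constant sequence $p_0$. By Propositions \ref{balls} and \ref{smooth} and Lemma \ref{reduction}, along a further subsequence, $\Sigma_k$ is given by a bounded sequence of critical points $a_k$ of $j(\e_k,p_0,\,\cdot\,)$. Hence $a_k=a(\e_k)$ and $\Sigma_k=\Sigma_{\theta_k}(p_0)$ for large $k$, contrary to the choice of $\Sigma_k$.
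\end{proof}

\appendix
\section{A defining function and a monotonicity formula}
The two facts below are known; cf.~\cite{HarveyLawson} for the first and \cite{GruterJost,KagayaTonegawa} for the second. We include short proofs of the versions that we use.

\begin{lem}\label{defining}
There are $b,\,\kappa>0$ and $\rho\in C^\infty(\bar M)$ such that $\rho>0$ in $M$, $\rho=d-\kappa\,d^2$ near $S$, and
\begin{align}\label{superharmonic}
\tr D^2\rho-D^2\rho(e,e)\leq-2\,n\,b\qquad\text{in $\bar M$ for all unit vectors $e$.}
\end{align}
\end{lem}
\begin{proof}
Let $2\,\kappa\geq\max|h|$ and $\rho_1=d-\kappa\,d^2$. On $S$,
$$
\tr D^2\rho_1-D^2\rho_1(e,e)=-H+h(e^\top,e^\top)-2\,\kappa\,|e^\top|^2\leq-H.
$$
On a collar $\{d\leq d_0\}$, $\rho_1$ is thus smooth, positive away from $S$, and satisfies \eqref{superharmonic} for some $b>0$. Let $\rho_2=\tau\,(K-|x|^2)$, where $K>\max_{\bar M}|x|^2$ and $\tau>0$ is so small that $2\,\rho_2<\rho_1$ on $\{d=d_0\}$. This function satisfies \eqref{superharmonic} with $b=\tau$. Let $\chi\in C^\infty(\R)$ be convex with $\chi(t)=|t|$ for $|t|\geq\frac12\min_{\bar M}\rho_2$. We set
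$$
\rho=\frac12\,\big(\rho_1+\rho_2-\chi(\rho_1-\rho_2)\big)
$$
in the collar and $\rho=\rho_2$ elsewhere. Then $\rho$ is smooth, positive in $M$, and equal to $\rho_1$ near $S$. As $|\chi'|\leq1$ and $\chi''\geq0$, $D^2\rho$ is bounded above by a convex combination of $D^2\rho_1$ and $D^2\rho_2$.
\end{proof}

\begin{lem}\label{monotonicity}
Let $\Sigma$ be a minimal capillary hypersurface with angle $\theta<\pi/2$ and let $V(B)=|\Sigma\cap B|+\cos\theta\,|(S\setminus W)\cap B|$. For every $z\in S$, $e^{Cs}\,s^{-n}\,V(B_s(z))$ is nondecreasing in $s\in(0,c)$.
\end{lem}
\begin{proof}
We write $\dv_V$ for the tangential divergence on $\Sigma$ and on $S\setminus W$. If $X$ is tangent to $S$ along $S$, then, by \eqref{conormal},
$$
\int\dv_VX\,\mathrm dV=\int_{\partial\Sigma}X\cdot(\mu-\cos\theta\,\bar\mu)=0.
$$
Near $z$, the vector field
$$Y(x)=x-z-\big((\pr(x)-z)\cdot N(\pr(x))\big)\,N(\pr(x))$$
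is tangent to $S$ along $S$. It satisfies $|Y(x)-(x-z)|\leq C\,|x-z|^2$ and $|DY(x)-\operatorname{Id}|\leq C\,|x-z|$. Let $\eta$ be smooth and nonincreasing with $\eta=1$ near $0$ and $\eta=0$ on $[1,\infty)$, and let $m(s)=\int\eta(|x-z|/s)\,\mathrm dV$. The choice $X=\eta(|x-z|/s)\,Y$ gives
$$
(n-C\,s)\,m(s)\leq(1+C\,s)\,s\,m'(s).
$$
Thus, after increasing $C$, $e^{Cs}\,s^{-n}\,m(s)$ is nondecreasing. We conclude by letting $\eta$ increase to $\chi_{[0,1)}$.
\end{proof}

\end{document}
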